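\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\Dh}{D_t^{1/2}}
\newcommand{\Err}{\mathtt{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
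\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\BMO}{BMO_P}

\title[A short proof of a parabolic free boundary theorem]{A short proof of the
variable coefficient free boundary theorem for parabolic Dirichlet problems in
graph domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ lie above the graph of a $\Lip(1,1/2)$ function $\psi$, and let
$\cL=\partial_t-\dv A\nabla$, where the derivatives of $A$ satisfy an $L^1$
Carleson condition. Bortz, Ferris, Hidalgo-Palencia and Hofmann proved that
$\psi$ has a half-order time derivative in BMO if the $L^p$ Dirichlet problem is
solvable for $\cL$ and, unless $A$ is symmetric, also for $\cL^*$. We give a
short proof that needs neither symmetry nor solvability for $\cL^*$.

The time increments of $\psi$ are read off from the Green function by Taylor's
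formula along vertical rays. This replaces the level sets, approximating graphs
and corona decompositions of the earlier proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the main results of Bortz, Ferris,
Hidalgo-Palencia and Hofmann \cite{BFHH}, under fewer hypotheses. The operators
in question are
\begin{equation}\label{L.eq}
\cL f:=\partial_tf-\dv(A\nabla f),\qquad \cL^*f:=-\partial_tf-\dv(A^*\nabla f).
\end{equation}
Here $(X,t)\in\RR^n\times\RR$, the gradient and divergence act in $X$, and
$A=A(X,t)$ is a real $n\times n$ matrix with transpose $A^*$. For some
$\Lambda\ge1$ we assume
\begin{equation}\label{ellip.eq}
\|A\|_{L^\infty}\le\Lambda,\qquad A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2
\quad\text{a.e., for all }\xi\in\RR^n .
\end{equation}

\begin{theorem}\label{main.thm}
Let $n\ge2$ and let $\Omega\subset\RR^{n+1}$ be the domain above the graph of a
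$\Lip(1,1/2)$ function $\psi$. Let $A$, not necessarily symmetric, satisfy
\eqref{ellip.eq} and the $L^1$-Carleson oscillation condition
(Definition~\ref{carl.def}). If the $L^p$ Dirichlet problem for $\cL$ is solvable
in $\Omega$ for some $p\in(1,\infty)$ (Definition~\ref{solv.def}), then
$\Dh\psi\in\BMO$, and its norm is bounded in terms of the constants in the
hypotheses. Equivalently, the graph of $\psi$ is parabolic uniformly rectifiable.
\end{theorem}

This contains both main theorems of \cite{BFHH}. The first of them assumes in
addition that $A$ is symmetric, and the second that the Dirichlet problem for
$\cL^*$ is also solvable. The case $A=I$ is the theorem of Bortz, Hofmann,
Martell and Nystr\"om \cite{BHMN1}.

The problem goes back to Dahlberg's theorem \cite{Da} on harmonic measure in
Lipschitz domains. Kaufman and Wu \cite{KW} found that its analogue for the heat
equation fails above a general $\Lip(1,1/2)$ graph. Lewis and Murray \cite{LM}
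recovered $L^p$ solvability, for some $p$, by adding the condition
$\Dh\psi\in\BMO$; for variable coefficients see \cite{HL01,RN}. Necessity of the
condition was first proved in \cite{BHMN1}. For the heat equation it has since
been extended beyond graphs \cite{BHMN2,BHHW}.

The proofs in \cite{BHMN1,BFHH} write the level sets of the Green function $u$
as graphs, which requires a lower bound on $\partial_{x_0}u$. For variable
coefficients, \cite{BFHH} obtains this bound only after refining a corona
decomposition for parabolic measure. An approximating graph is then built in
each stopping time regime and shown to be regular by Littlewood--Paley theory,
and the conclusion comes from the corona criterion of \cite{BHHLN}. A
streamlined account for the heat equation appears in \cite[Section 3]{BEFS}. It
also builds graphs from level sets, and it quotes their square function estimate
from \cite{BFHH}.

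We never construct a second graph. With $\delta$ the distance to the boundary,
the proof has three steps.
\begin{enumerate}
\item The measure $\delta^3u^{-2}(|\nabla^2u|^2+|\partial_tu|^2)\dd\bX$ is a
Carleson measure. This follows from one divergence identity and one stopping
time argument.
\item On each vertical ray, $u$ is close to an affine function that vanishes at
the boundary, with an error controlled by $\partial_{x_0}^2u$. The restrictions
of $u$ to the rays over $(x,t)$ and $(x,t+h)$ differ by an integral of
$\partial_tu$. Comparing the zeros of the two affine functions bounds
$\psi(x,t+h)-\psi(x,t)$.
\item Plancherel's theorem in $t$ turns this into the BMO estimate.
\end{enumerate}
The main new point is Step 2. The slope of the affine function is a difference
quotient of $u$, which is automatically positive, so the sign of
$\partial_{x_0}u$ never matters.

The other steps adapt known ideas. The identity in Step 1 is a pointwise form of
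the integration by parts of Lewis and Nystr\"om \cite{LN}, in the version given
for symmetric matrices in \cite{BFHH}. We add the observation that the
antisymmetric part of $A$ contributes only an admissible error. The stopping
time argument is the usual one of John--Nirenberg type, and Step 3 is a
parabolic version of one direction of Strichartz's criterion \cite{St}. In the
elliptic setting, Azzam \cite{Az} related the normalized Hessian of the Green
function to flatness of the boundary, and David and Mayboroda \cite{DM} did the
same for affine approximation of the Green function.

\begin{remark}
No result of \cite{BFHH} or \cite{BHMN1} is used. Besides Harnack's inequality
and interior Schauder estimates, the BMO bound relies only on the classical facts
in Lemmas~\ref{classical.lem} and~\ref{Ainfty.lem}. The $L^1$ Carleson bound
enters once, in \eqref{ibp.eq}. We do not address the question, raised in
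\cite{BFHH}, of whether an $L^2$ Carleson bound suffices.
\end{remark}

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item Points of $\RR^{n+1}$ are $\bX=(X,t)=(x_0,\bx)$, where $x_0\in\RR$ and
$\bx=(x,t)\in\RR^{n-1}\times\RR=\RR^n$. Integrals over space-time $\RR^n$ and
$\RR^{n+1}$ are written $\iint$ and $\iiint$.
\item Distances in both spaces refer to the metric given by
$\|(X,t)\|:=(|X|^2+|t|)^{1/2}$, which is comparable to $|X|+|t|^{1/2}$.
\item A \textbf{cube} is a set
$Q=Q_r(\bx):=\bx+[-r,r)^{n-1}\times[-r^2,r^2)$. We put $\ell(Q):=r$ and
$CQ:=Q_{Cr}(\bx)$, and note that $|Q|=2^nr^{n+1}$.
\item A cube $Q$ splits into $2^{n+1}$ cubes of size $\ell(Q)/2$. Repeated
splitting gives the family $\DD(Q)$ of its dyadic subcubes, which includes $Q$.
\end{itemize}

\subsection{Lip(1,1/2) graph domains}
A function $\psi:\RR^n\to\RR$ is $\Lip(1,1/2)$ if
$|\psi(\bx)-\psi(\by)|\le M_0\|\bx-\by\|$ for some $M_0\ge1$. We set
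\[
\Omega:=\{x_0>\psi(\bx)\},\qquad \Sigma:=\partial\Omega,\qquad
\delta(\bX):=\dist(\bX,\Sigma),\qquad
\bPsi(\lambda,\bx):=(\psi(\bx)+\lambda,\bx).
\]
The map $\bPsi$ sends $(0,\infty)\times\RR^n$ onto $\Omega$ and preserves
Lebesgue measure. We call $\lambda$ the \textbf{height} of
$\bX=\bPsi(\lambda,\bx)$; it satisfies
$\delta(\bX)\le\lambda\le2M_0\delta(\bX)$. The Carleson box over a cube $Q$ is
\[
T(Q):=\bPsi\big((0,\ell(Q)]\times Q\big).
\]
Parabolic surface measure $\sigma$ on $\Sigma$ is comparable to the image of
Lebesgue measure under $\bPsi(0,\cdot)$.

Our choice of metric makes regularized distances unnecessary. If $d$ is the
distance to a nonempty set, then $d$ is $1$-Lipschitz in space. Moreover $d^2$ is
$1$-Lipschitz in $t$, being an infimum of such functions. Hence, on $\{d>0\}$,
the function $d$ is locally Lipschitz in the Euclidean sense, and
\begin{equation}\label{dist.eq}
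|\nabla d|\le1,\qquad |\partial_td|\le 1/(2d)\qquad\text{a.e.}
\end{equation}
The same is true of $\max(\eps,d)$ for any $\eps>0$.

\subsection{Parabolic BMO and the half-order time derivative}
The space $\BMO$ consists of the functions on $\RR^n$ whose mean oscillation over
cubes is bounded. The operator $\Dh$ is the Fourier multiplier $|\tau|^{1/2}$ in
the time variable. For $\varphi\in C_c^\infty(\RR^n)$ and a suitable constant $c$,
\[
\Dh\varphi(x,s)=c\int_\RR\frac{\varphi(x,t)-\varphi(x,s)}{|s-t|^{3/2}}\dd t .
\]
As usual, $\Dh\psi$ is a distribution modulo constants. It acts on test functions
with $\iint\varphi=0$ by
\begin{equation}\label{pairing.eq}
\langle\Dh\psi,\varphi\rangle
:=\int_\RR\Big(\int_{\RR^{n-1}}\psi\,\Dh\varphi\dd x\Big)\dd s ;
\end{equation}
the proof in Section~\ref{step3.sec} shows that the outer integral converges. By
the Riesz representation theorem, $\Dh\psi\in\BMO$ with norm at most $C$ provided
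that
\begin{equation}\label{goal.eq}
|\langle\Dh\psi,\varphi\rangle|\le C|Q|^{1/2}\|\varphi\|_{L^2}
\end{equation}
for every cube $Q$ and every such $\varphi$ supported in $Q$.

It is known that the graph of a $\Lip(1,1/2)$ function $\psi$ is parabolic
uniformly rectifiable if and only if $\Dh\psi\in\BMO$; see \cite{Ho,HL96,HLN}.
So Theorem~\ref{main.thm} amounts to \eqref{goal.eq}.

\subsection{Constants}
The \textbf{structural constants} are $n$, $\Lambda$, $M_0$, and the constants
$p$, $C_p$, $C_A$ of Section~\ref{assump.sec}. Implicit constants in $\lesssim$,
$\approx$ and $O(\cdot)$ depend only on these. When a hypothesis is itself stated
with $\lesssim$ or $\approx$, the conclusion may depend on its constants too.

\section{Boundary estimates in Lip(1,1/2) domains}

Let $G$ and $\omega^{\bX}$ be the Green function and parabolic measure of $\cL$
in $\Omega$. For $\bx=(x,t)$ and $r>0$, define the corkscrew points
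$\cA_r^\pm(\bx):=(\psi(\bx)+4M_0r,\,x,\,t\pm2r^2)$.

The next lemma lists three classical estimates, which need only
\eqref{ellip.eq}. They are the doubling property, the comparison of $G$ with
parabolic measure (including the backward Harnack inequality), and boundary
H\"older decay combined with Carleson's estimate. See \cite{Ny} for
$\Lip(1,1/2)$ domains, following \cite{FGS,FS,FSY}. Some of these sources take
$A$ symmetric, but their proofs do not need this; the estimates are used for
non-symmetric matrices in \cite{AEN,BFHH}, for example.

\begin{lemma}\label{classical.lem}
There are $\kappa>1$ and $\alpha>0$, depending only on $n,\Lambda,M_0$, with the
following property. Given a cube $Q_*=Q_R(\bx_*)$, let
\[
\bX_*:=\cA^+_{\kappa R}(\bx_*),\qquad u:=G(\bX_*,\cdot),\qquad
\omega(E):=\omega^{\bX_*}\big(\bPsi(0,E)\big)\quad(E\subset\RR^n).
\]
Then $u$ is a positive solution of $\cL^*u=0$ in the part of $\Omega$ earlier than
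$\bX_*$. For $\bx\in Q_*$ and $0<\lambda\le r\le R$,
\begin{gather}
\omega(Q_{2r}(\bx))\lesssim\omega(Q_r(\bx)),\label{doub.eq}\\
u(\cA_r^+(\bx))\approx r^{-n}\omega(Q_r(\bx))\approx u(\cA_r^-(\bx)),
\label{cfms.eq}\\
u(\bPsi(\lambda,\bx))\lesssim(\lambda/r)^\alpha\,u(\cA_r^-(\bx)).\label{hold.eq}
\end{gather}
\end{lemma}

From now on $Q_0$ is an arbitrary cube, and $u,\omega$ are those of
Lemma~\ref{classical.lem} for $Q_*=\Gamma Q_0$. We only use points and scales in
the box over a fixed dilate of $Q_0$. We take $\Gamma$ so large that the lemma
covers all of them, and this range is understood in every estimate for $u$ and
$\omega$. None of our constants depends on $\Gamma$ or $Q_0$.

Harnack's inequality for adjoint solutions gives
$u(\cA_r^+(\bx))\lesssim u(\bPsi(r,\bx))\lesssim u(\cA_r^-(\bx))$. With
\eqref{cfms.eq} and \eqref{doub.eq}, this shows that for $\bX=(x_0,\bx)$ and a
cube $P$,
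\begin{equation}\label{comp.eq}
u(\bX)\approx\delta(\bX)\,\frac{\omega(P)}{|P|}
\qquad\text{if }\ \dist(\bx,P)\lesssim\ell(P)\approx\delta(\bX).
\end{equation}
In particular,
\begin{equation}\label{harn.eq}
u(\bX)\approx u(\bY)\qquad\text{if }\
\|\bX-\bY\|\lesssim\delta(\bX)\approx\delta(\bY),
\end{equation}
and \eqref{hold.eq}, applied at scale $3r$, becomes
\begin{equation}\label{decay.eq}
u(\bPsi(\lambda,\bx))\lesssim(\lambda/r)^\alpha\,u(\bPsi(r,\bx)),
\qquad 0<\lambda\le3r.
\end{equation}

\section{The assumptions in Theorem \ref{main.thm}}\label{assump.sec}

\begin{definition}[$L^p$ solvability]\label{solv.def}
The $L^p$ Dirichlet problem for $\cL$ is solvable if, for all
$f\in L^p(\sigma)$, the solution $w(\bX)=\int_\Sigma f\dd\omega^{\bX}$ has
non-tangential limit $f$ almost everywhere and satisfies
$\|N_*w\|_{L^p(\sigma)}\le C_p\|f\|_{L^p(\sigma)}$. Here $N_*$ is the parabolic
non-tangential maximal operator.
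\end{definition}

It is classical that this gives a scale-invariant reverse H\"older inequality
with exponent $p/(p-1)$ for the Poisson kernel; see \cite{Ny,GH}. By H\"older's
inequality, that statement implies the following one, which is all we need.

\begin{lemma}[The $A_\infty$ property]\label{Ainfty.lem}
If the $L^p$ Dirichlet problem for $\cL$ is solvable, then for each cube
$Q\subset Q_*$ and each Borel set $E\subset Q$,
\begin{equation}\label{Ainfty.eq}
\frac{\omega(E)}{\omega(Q)}\lesssim\Big(\frac{|E|}{|Q|}\Big)^{1/p}.
\end{equation}
\end{lemma}

The condition on $A$ is that of \cite{BFHH}, written with Carleson boxes.

\begin{definition}[$L^1$-Carleson oscillation condition]\label{carl.def}
The matrix $A$ is smooth in $\Omega$, and there is a constant $C_A$ such that
\begin{equation}\label{Asize.eq}
\delta^k|\nabla^kA|+\delta^{2k}|\partial_t^kA|+\delta^3|\partial_t\nabla A|
\le C_A\quad\text{in }\Omega,\qquad k=1,2,
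\end{equation}
and, for every cube $Q$,
\begin{equation}\label{Acarl.eq}
\iiint_{T(Q)}\big(|\nabla A|+\delta|\partial_tA|\big)\dd\bX\le C_A|Q|.
\end{equation}
\end{definition}

Since $A$ is smooth, so is $u$. Rescale the ball of radius $\delta(\bX)/2$ about
$\bX$ to unit size and write $\cL^*u=0$ in non-divergence form. By
\eqref{Asize.eq}, the coefficients are uniformly bounded and Lipschitz. The
interior Schauder estimate \cite[Theorem 4.9]{Li} and \eqref{harn.eq} therefore
give
\begin{equation}\label{schauder.eq}
\delta|\nabla u|+\delta^2\big(|\nabla^2u|+|\partial_tu|\big)\lesssim u .
\end{equation}

\section{Step 1: A Carleson measure estimate for the Green function}

We assume the hypotheses of Theorem~\ref{main.thm} from here on. Define
\begin{equation}\label{a.eq}
a:=\frac{\delta^2\big(|\nabla^2u|+|\partial_tu|\big)}{u}.
\end{equation}
This function is bounded, and it is unchanged when $u$ is multiplied by a
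positive constant.

\begin{proposition}\label{green.prop}
We have $\displaystyle\iiint_{T(Q_0)}a^2\,\frac{\dd\bX}{\delta}\lesssim|Q_0|$.
\end{proposition}

\subsection{A divergence identity}

\begin{lemma}\label{identity.lem}
Let $v$ be a positive constant multiple of $u$. There are a smooth vector field
$V$ and a smooth function $W$ such that, at every point where $v\lesssim\delta$,
we have $|V|\lesssim1$, $|W|\lesssim\delta$, and
\begin{equation}\label{identity.eq}
\Lambda^{-2}\,v\,\big(|\nabla^2v|^2+v_t^2\big)
\le\dv V+\partial_tW+C\big(|\nabla A|+\delta|\partial_tA|\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $S:=\frac12(A+A^*)$, $\xi:=S\nabla v$, $N:=\xi\cdot\nabla v$ and
$J:=(\partial_j\xi_i)_{i,j}$. Define
\[
V:=v\big(J\xi-(\dv\xi)\,\xi\big)-\tfrac12N\xi-3vv_t\,\xi,
\qquad W:=\tfrac32\,vN .
\]
At a point where $v\lesssim\delta$, \eqref{schauder.eq} and \eqref{Asize.eq} give
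\begin{equation}\label{size.eq}
|\nabla v|+v\big(|\nabla^2v|+|v_t|+|\nabla A|\big)\lesssim1 .
\end{equation}
The bounds on $V$ and $W$ follow. Write $\Err$ for any quantity that is
$O(|\nabla A|+\delta|\partial_tA|)$ at this point.

Every smooth vector field satisfies
$\dv(J\xi-(\dv\xi)\xi)=\tr(J^2)-(\dv\xi)^2$. Since $S$ is symmetric, we also have
\[
\xi\cdot\nabla N=2\nabla v\cdot J\xi-\big((\xi\cdot\nabla)S\big)\nabla v\cdot\nabla v,
\qquad
\partial_tN=2\xi\cdot\nabla v_t+(\partial_tS)\nabla v\cdot\nabla v .
\]
The product rule now yields
\begin{align*}
\dv\big(v(J\xi-(\dv\xi)\xi)\big)
&=v\big(\tr(J^2)-(\dv\xi)^2\big)+\nabla v\cdot J\xi-N\dv\xi,\\
\dv(N\xi)&=2\nabla v\cdot J\xi+N\dv\xi+\Err,\\
\dv(vv_t\xi)-\tfrac12\partial_t(vN)&=vv_t\dv\xi+\tfrac12Nv_t+\Err .
\end{align*}
Adding these with weights $1$, $-\frac12$, $-3$, we obtain
\[
\dv V+\partial_tW
=v\big(\tr(J^2)-(\dv\xi)^2-3v_t\dv\xi\big)-\tfrac32N(\dv\xi+v_t)+\Err .
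\]

The matrix $A^*-S$ is antisymmetric, so $\dv((A^*-S)\nabla v)$ contains no second
derivatives of $v$. Thus $\cL^*v=0$ reads $\dv\xi=-v_t+O(|\nabla A|)$. Also
$J=S\nabla^2v+O(|\nabla A|)$. Substituting and using \eqref{size.eq}, we get
\[
\dv V+\partial_tW=v\big(\tr\big((S\nabla^2v)^2\big)+2v_t^2\big)+\Err .
\]
Finally, in the Hilbert--Schmidt norm,
$\tr((S\nabla^2v)^2)=|S^{1/2}(\nabla^2v)S^{1/2}|^2\ge\Lambda^{-2}|\nabla^2v|^2$.
\end{proof}

\subsection{The estimate on a sawtooth}

\begin{lemma}\label{saw.lem}
There is a constant $c_0\in(0,1)$, depending only on the structural constants,
such that each $Q\in\DD(Q_0)$ contains disjoint cubes $Q_j\in\DD(Q)$ with
\[
\sum_j|Q_j|\le(1-c_0)|Q|\qquad\text{and}\qquad
\iiint_{\Omega_Q}a^2\,\frac{\dd\bX}{\delta}\lesssim|Q|,
\]
where $\Omega_Q:=T(Q)\setminus\bigcup_jT(Q_j)$.
\end{lemma}

\begin{proof}
\emph{The cubes $Q_j$.} Let $m:=\omega(Q)/|Q|$. Let $E_+$ be the union of all
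$P\in\DD(Q)$ with $\omega(P)>Mm|P|$, and $E_-$ the union of those with
$\omega(P)<m|P|/4$. Summing over maximal cubes gives $|E_+|\le|Q|/M$ and
$\omega(E_-)\le\omega(Q)/4$. By \eqref{Ainfty.eq} we can fix $M$ so large that
$\omega(E_+)\le\omega(Q)/4$. Then $F:=Q\setminus(E_+\cup E_-)$ has
$\omega(F)\ge\omega(Q)/2$, and \eqref{Ainfty.eq} gives $|F|\ge c_0|Q|$. By
construction,
\begin{equation}\label{good.eq}
\omega(P)\approx m|P|\qquad\text{for every $P\in\DD(Q)$ that meets $F$.}
\end{equation}
Let $Q_j$ be the maximal cubes of $\DD(Q)$ that miss $F$. Their total measure is
at most $(1-c_0)|Q|$.

If $\bX=\bPsi(\lambda,\bx)\in\Omega_Q$, choose $P\in\DD(Q)$ with $\bx\in P$ and
$\lambda\le\ell(P)<2\lambda$. Then $\bX\in T(P)$, so $P$ lies in no $Q_j$ and must
meet $F$. Hence $\dist(\bx,F)\le\diam P\le K\delta(\bX)$ for some
$K=K(n,M_0)\ge1$.

\smallskip
\emph{The cut-off.} Fix a Lipschitz function $\zeta$ on $[0,\infty)$ with
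$\mathbf 1_{[0,K]}\le\zeta\le\mathbf 1_{[0,2K]}$. For $\eps>0$ set
\[
d(\bx):=\max\big(\eps,\dist(\bx,F)\big),\qquad
\eta(\bX):=\zeta\Big(\frac{d(\bx)}{\delta(\bX)}\Big)\,
\zeta\Big(\frac{\delta(\bX)}{\ell(Q)}\Big).
\]
Then $\eta=1$ on $\Omega_Q\cap\{\delta\ge\eps\}$. On $\supp\eta$ we have
\begin{equation}\label{supp.eq}
\eps\le d\le2K\delta\le4K^2\ell(Q),
\end{equation}
so $\supp\eta$ is a compact subset of $\Omega$ contained in $T(CQ)$. By
\eqref{dist.eq}, $\eta$ is Lipschitz and
$|\nabla\eta|+\delta|\partial_t\eta|\lesssim1/\delta$. Its derivatives vanish
unless the height $\lambda$ is comparable to $d(\bx)$ or to $\ell(Q)$. For fixed
$\bx$, these heights have bounded measure with respect to $\dd\lambda/\lambda$.
Therefore, uniformly in $\eps$,
\begin{equation}\label{cutoff.eq}
\iiint\big(|\nabla\eta|+\delta|\partial_t\eta|\big)\dd\bX\lesssim|Q| .
\end{equation}

\smallskip
\emph{Integration by parts.} Let $v:=u/m$ and $\bX\in\supp\eta$. By
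\eqref{supp.eq} there are $\by\in F$ with $\|\bx-\by\|\lesssim\delta(\bX)$, and
$P\in\DD(Q)$ with $\by\in P$ and $\ell(P)\approx\delta(\bX)$. So \eqref{comp.eq}
and \eqref{good.eq} show that $v\approx\delta$ on $\supp\eta$. In particular
$a^2/\delta\approx v(|\nabla^2v|^2+v_t^2)$ there. Multiply \eqref{identity.eq} by
$\eta$ and integrate by parts to get
\begin{equation}\label{ibp.eq}
\iiint\eta\,a^2\,\frac{\dd\bX}{\delta}
\lesssim\iiint\big(|\nabla\eta|+\delta|\partial_t\eta|\big)\dd\bX
+\iiint_{T(CQ)}\big(|\nabla A|+\delta|\partial_tA|\big)\dd\bX
\lesssim|Q|,
\end{equation}
by \eqref{cutoff.eq} and \eqref{Acarl.eq}. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{green.prop}]
Let $\mathcal G_0:=\{Q_0\}$, and let $\mathcal G_{k+1}$ consist of the cubes $Q_j$
that Lemma~\ref{saw.lem} assigns to the cubes $Q\in\mathcal G_k$. The cubes of
$\mathcal G_k$ have total measure at most $(1-c_0)^k|Q_0|$ and size at most
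$2^{-k}\ell(Q_0)$. A given point of $T(Q_0)$ has positive height, so for large $k$
it lies in no box $T(Q)$ with $Q\in\mathcal G_k$. Thus the sets $\Omega_Q$,
$Q\in\bigcup_k\mathcal G_k$, cover $T(Q_0)$, and the integral is at most
$C\sum_k(1-c_0)^k|Q_0|$.
\end{proof}

\section{Step 2: From the Green function to the time increments of the graph}

\begin{proposition}\label{diff.prop}
For every cube $Q$,
\begin{equation}\label{diff.eq}
\int_0^{\ell(Q)^2}\!\!\iint_Q|\psi(x,t+h)-\psi(x,t)|^2\dd x\dd t\,
\frac{\dd h}{h^2}\lesssim|Q| .
\end{equation}
\end{proposition}

We will bound each increment of $\psi$ by the following averages of $a$ along
vertical rays, where $\alpha$ is the exponent in \eqref{decay.eq}:
\[
e_r(\bx):=\int_0^{3r}\Big(\frac\lambda r\Big)^{\alpha}a(\bPsi(\lambda,\bx))\,
\frac{\dd\lambda}{\lambda}.
\]

\begin{lemma}\label{ray.lem}
Let $h>0$ and $r:=2M_0\sqrt h$. Then
\begin{equation}\label{ray.eq}
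\frac{|\psi(x,t+h)-\psi(x,t)|}{r}
\lesssim e_r(x,t)+e_r(x,t+h)+\frac1h\int_t^{t+h}e_r(x,\tau)\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
\emph{One ray.} Fix $\bx$, and put $U(\lambda):=u(\bPsi(\lambda,\bx))$ and
$b(\bx):=U(r)/r>0$. By \eqref{decay.eq} and \eqref{schauder.eq}, both $U(\lambda)$
and $\lambda U'(\lambda)$ tend to $0$ as $\lambda\to0$. Hence
\[
\lambda^2\Big(\frac{U(\lambda)}\lambda\Big)'=\lambda U'(\lambda)-U(\lambda)
=\int_0^\lambda\rho\,U''(\rho)\dd\rho .
\]
By \eqref{a.eq} and \eqref{decay.eq}, for $\rho\le3r$,
\[
\rho^2|U''(\rho)|\lesssim a(\bPsi(\rho,\bx))\,U(\rho)
\lesssim a(\bPsi(\rho,\bx))\,(\rho/r)^\alpha\,U(r).
\]
So $|(U/\lambda)'|\lesssim b(\bx)e_r(\bx)/r$ on $[r/2,3r]$. Integrating from $r$ to
$\lambda$ and writing $z=\psi(\bx)+\lambda$, we find
\begin{equation}\label{affine.eq}
\big|u(z,\bx)-b(\bx)\,(z-\psi(\bx))\big|\lesssim r\,b(\bx)\,e_r(\bx)
\qquad\text{if }\ r/2\le z-\psi(\bx)\le3r .
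\end{equation}

\smallskip
\emph{Two rays.} Let $\bx=(x,t)$, $\by=(x,t+h)$ and
$I:=[\psi(\bx)+r,\psi(\bx)+2r]$. For $\tau\in[t,t+h]$ we have
$|\psi(x,\tau)-\psi(\bx)|\le r/2$. So for $z\in I$ the point $(z,x,\tau)$ has
height in $[r/2,3r]$. By \eqref{harn.eq}, $u\approx r\,b(\bx)$ at all these
points, and $b(\by)\approx b(\bx)$. Consider the affine function
\[
\Phi(z):=b(\bx)\,(z-\psi(\bx))-b(\by)\,(z-\psi(\by)).
\]
Applying \eqref{affine.eq} at $\bx$ and at $\by$, we get for $z\in I$
\[
|\Phi(z)|\lesssim r\,b(\bx)\big(e_r(\bx)+e_r(\by)\big)
+\int_t^{t+h}|\partial_tu(z,x,\tau)|\dd\tau .
\]
In the last integral $|\partial_tu|\lesssim a\,b(\bx)/r$, by \eqref{a.eq}. Also,
the average of $a(\cdot,x,\tau)$ over $I$ is at most $Ce_r(x,\tau)$. Since
$h\approx r^2$, it follows that
\[
\frac1r\int_I|\Phi(z)|\dd z\lesssim r\,b(\bx)
\Big(e_r(\bx)+e_r(\by)+\frac1h\int_t^{t+h}e_r(x,\tau)\dd\tau\Big).
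\]
The point $\psi(\by)$ lies within $2r$ of $I$, and $I$ has length $r$. All norms
on the two-dimensional space of affine functions are equivalent, so after
rescaling we see that the left side controls
\[
|\Phi(\psi(\by))|=b(\bx)\,|\psi(\by)-\psi(\bx)| .
\]
Divide by $r\,b(\bx)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{diff.prop}]
Let $R:=2M_0\ell(Q)$ and take $Q_0:=6M_0Q$, so that $\ell(Q_0)=3R$. For
$h\le\ell(Q)^2$, square \eqref{ray.eq} and integrate over $Q$. By Jensen's
inequality and Fubini's theorem,
\[
\frac1h\iint_Q|\psi(x,t+h)-\psi(x,t)|^2\dd x\dd t
\lesssim\iint_{2Q}e_r(\bx)^2\dd\bx,\qquad r=2M_0\sqrt h .
\]
Since $e_r(\bx)=\int_0^3s^{\alpha-1}a(\bPsi(sr,\bx))\dd s$, Minkowski's inequality
gives
\[
\int_0^Re_r(\bx)^2\,\frac{\dd r}r
\lesssim\int_0^{3R}a(\bPsi(\lambda,\bx))^2\,\frac{\dd\lambda}\lambda .
\]
As $\dd h/h=2\dd r/r$, the left side of \eqref{diff.eq} is at most
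$C\iiint_{T(Q_0)}a^2\,\delta^{-1}\dd\bX$. Proposition~\ref{green.prop} bounds this
by $C|Q|$.
\end{proof}

\section{Step 3: The BMO estimate}\label{step3.sec}

\begin{proof}[Proof of Theorem \ref{main.thm}]
We deduce \eqref{goal.eq} from \eqref{diff.eq} and the $\Lip(1,1/2)$ bound. All
three are invariant under translations and under
$\psi\mapsto R^{-1}\psi(Rx,R^2t)$, so we may take $Q=Q_1(0)$. Let $\varphi$ be a
test function supported in $Q$ with $\iint\varphi=0$.

The function $\Dh\varphi$ is integrable and has integral zero in time for each
$x$. So subtracting $\psi(x,0)$ from $\psi$ does not change \eqref{pairing.eq}. It
also leaves \eqref{diff.eq} unchanged and at most doubles $M_0$. We may thus
assume $|\psi(x,t)|\lesssim|t|^{1/2}$. Take a $1$-Lipschitz function $\chi(t)$ with
$\mathbf 1_{[-2,2]}\le\chi\le\mathbf 1_{[-3,3]}$, and split
\[
\psi=f+g,\qquad f:=\chi\psi,\qquad g:=(1-\chi)\psi .
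\]

\emph{The local part.} Let $B:=[-1,1)^{n-1}$. By Plancherel's theorem in $t$,
\[
\iint_{B\times\RR}|\Dh f|^2\dd x\dd t
=C\int_0^\infty\!\!\iint_{B\times\RR}|f(x,t+h)-f(x,t)|^2\dd x\dd t\,
\frac{\dd h}{h^2}.
\]
The range $h\ge1$ contributes $O(1)$, because $\|f\|_{L^2(B\times\RR)}\lesssim1$.
For $h<1$, the increment of $f$ vanishes unless $|t|<4$, and it is at most
$|\psi(x,t+h)-\psi(x,t)|+Ch$. By \eqref{diff.eq} for $2Q$, this range also
contributes $O(1)$. Therefore
\[
\Big|\iint f\,\Dh\varphi\Big|=\Big|\iint\varphi\,\Dh f\Big|
\lesssim\|\varphi\|_{L^2}.
\]

\emph{The far part.} We have $g(x,s)=0$ for $|s|\le2$. For $|s|>2$, the kernel
formula for $\Dh\varphi$ and the condition $\iint\varphi=0$ give
\[
\int_{\RR^{n-1}}g(x,s)\,\Dh\varphi(x,s)\dd x
=c\iint_Q\varphi(x,t)
\Big[\frac{g(x,s)}{|s-t|^{3/2}}-\frac{g(0,s)}{|s|^{3/2}}\Big]\dd x\dd t .
\]
Here $|g(x,s)-g(0,s)|\lesssim1$ and $|g(0,s)|\lesssim|s|^{1/2}$, so the bracket is
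$O(|s|^{-3/2})$. Integration over $|s|>2$ gives the bound
$C\|\varphi\|_{L^1}\lesssim\|\varphi\|_{L^2}$. This proves \eqref{goal.eq}, and with
it the theorem.
\end{proof}

\begin{thebibliography}{BHMN2}

\bibitem[AEN]{AEN} P. Auscher, M. Egert and K. Nystr\"om, \emph{The Dirichlet
problem for second order parabolic operators in divergence form}, J. \'Ec.
polytech. Math. \textbf{5} (2018), 407--441.

\bibitem[Az]{Az} J. Azzam, \emph{Harmonic measure and the analyst's traveling
salesman theorem}, arXiv:1905.09057.

\bibitem[BEFS]{BEFS} S. Bortz, M. Egert, S. Ferris and O. Saari, \emph{The
parabolic Dini-$\beta$ condition and absolute continuity of surface and caloric
measure}, arXiv:2608.23240.

\bibitem[BFHH]{BFHH} S. Bortz, S. Ferris, P. Hidalgo-Palencia and S. Hofmann,
\emph{A variable coefficient free boundary problem for $L^p$-solvability of
parabolic Dirichlet problems in graph domains}, arXiv:2503.00873.

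\bibitem[BHHLN]{BHHLN} S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna-Garc\'ia and
K. Nystr\"om, \emph{Corona decompositions for parabolic uniformly rectifiable
sets}, J. Geom. Anal. \textbf{33} (2023).

\bibitem[BHHW]{BHHW} S. Bortz, P. Hidalgo-Palencia, S. Hofmann and J. Warta,
\emph{Parabolic uniform rectifiability is characterized by Carleson measure
estimates for bounded caloric functions}, arXiv:2609.15374.

\bibitem[BHMN1]{BHMN1} S. Bortz, S. Hofmann, J. M. Martell and K. Nystr\"om,
\emph{Solvability of the $L^p$ Dirichlet problem for the heat equation is
equivalent to parabolic uniform rectifiability in the case of a parabolic
Lipschitz graph}, Invent. Math. \textbf{239} (2025), 165--217.

\bibitem[BHMN2]{BHMN2} S. Bortz, S. Hofmann, J. M. Martell and K. Nystr\"om,
\emph{Solvability of the $L^p$ Dirichlet problem for the heat equation implies
parabolic uniform rectifiability}, arXiv:2510.22047.

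\bibitem[Da]{Da} B. Dahlberg, \emph{Estimates of harmonic measure}, Arch.
Rational Mech. Anal. \textbf{65} (1977), 275--288.

\bibitem[DM]{DM} G. David and S. Mayboroda, \emph{Approximation of Green
functions and domains with uniformly rectifiable boundaries of all dimensions},
arXiv:2010.09793.

\bibitem[FGS]{FGS} E. Fabes, N. Garofalo and S. Salsa, \emph{A backward Harnack
inequality and Fatou theorem for nonnegative solutions of parabolic equations},
Illinois J. Math. \textbf{30} (1986), 536--565.

\bibitem[FS]{FS} E. Fabes and M. Safonov, \emph{Behavior near the boundary of
positive solutions of second order parabolic equations}, J. Fourier Anal. Appl.
\textbf{3} (1997), 871--882.

\bibitem[FSY]{FSY} E. Fabes, M. Safonov and Y. Yuan, \emph{Behavior near the
boundary of positive solutions of second order parabolic equations. II}, Trans.
Amer. Math. Soc. \textbf{351} (1999), 4947--4961.

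\bibitem[GH]{GH} A. Genschaw and S. Hofmann, \emph{A weak reverse H\"older
inequality for caloric measure}, J. Geom. Anal. \textbf{30} (2020), 1530--1564.

\bibitem[Ho]{Ho} S. Hofmann, \emph{Parabolic singular integrals of
Calder\'on-type, rough operators, and caloric layer potentials}, Duke Math. J.
\textbf{90} (1997), 209--259.

\bibitem[HL96]{HL96} S. Hofmann and J. L. Lewis, \emph{$L^2$ solvability and
representation by caloric layer potentials in time-varying domains}, Ann. of
Math. \textbf{144} (1996), 349--420.

\bibitem[HL01]{HL01} S. Hofmann and J. L. Lewis, \emph{The Dirichlet problem for
parabolic operators with singular drift terms}, Mem. Amer. Math. Soc.
\textbf{151} (2001), no.~719.

\bibitem[HLN]{HLN} S. Hofmann, J. L. Lewis and K. Nystr\"om, \emph{Caloric
measure in parabolic flat domains}, Duke Math. J. \textbf{122} (2004), 281--346.

\bibitem[KW]{KW} R. Kaufman and J.-M. Wu, \emph{Parabolic measure on domains of
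class $\Lip\frac12$}, Compositio Math. \textbf{65} (1988), 201--207.

\bibitem[LM]{LM} J. L. Lewis and M. Murray, \emph{The method of layer potentials
for the heat equation in time-varying domains}, Mem. Amer. Math. Soc.
\textbf{114} (1995), no.~545.

\bibitem[LN]{LN} J. L. Lewis and K. Nystr\"om, \emph{On a parabolic symmetry
problem}, Rev. Mat. Iberoam. \textbf{23} (2007), 513--536.

\bibitem[Li]{Li} G. Lieberman, \emph{Second Order Parabolic Differential
Equations}, World Scientific, 1996.

\bibitem[Ny]{Ny} K. Nystr\"om, \emph{The Dirichlet problem for second order
parabolic operators}, Indiana Univ. Math. J. \textbf{46} (1997), 183--245.

\bibitem[RN]{RN} J. Rivera-Noriega, \emph{Absolute continuity of parabolic
measure and area integral estimates in non-cylindrical domains}, Indiana Univ.
Math. J. \textbf{52} (2003), 477--525.

\bibitem[St]{St} R. Strichartz, \emph{Bounded mean oscillation and Sobolev
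spaces}, Indiana Univ. Math. J. \textbf{29} (1980), 539--558.

\end{thebibliography}

\end{document}
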